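\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\title{Puncturing generalized twisted Gabidulin codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all parameters and all puncturing matrices, which punctured generalized twisted Gabidulin codes in $M_{m,n}(\F_q)$ are equivalent to a generalized Gabidulin code. This completes the answer given by Csajb\'ok and Siciliano to a problem of Sheekey. For minimum distance between $3$ and $m-1$, a code with non-zero twist can be equivalent to a generalized Gabidulin code only if $m^2\le 4n$. Such codes do exist: for each $q\ge4$ we construct infinitely many with $n=m^2-2m$. For these distances and $m\ge5$ we also calculate the automorphism group of every punctured code with non-zero twist.
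\end{abstract}

\section{Introduction}

Let $M_{m,n}(\F_q)$, $m\le n$, be the space of $m\times n$ matrices over $\F_q$, with the distance $\mathrm{rank}(X-Y)$. Delsarte \cite{del} proved that a subset with minimum distance $m-t+1$ has at most $q^{nt}$ elements. A subset of this size is a {\em maximum rank distance code}, or {\em MRD code}. All our codes are $\F_q$-linear. Two of them are {\em equivalent} if one is mapped onto the other by a map $X\mapsto AX^\theta B$, with $A,B$ invertible and $\theta\in\Aut(\F_q)$.

The classical MRD codes are due to Delsarte \cite{del} and Gabidulin \cite{gab}. Replacing the Frobenius map in their construction by any generator of $\Gal(\F_{q^n}/\F_q)$ gives the {\em generalized Gabidulin codes} \cite{kg}. Sheekey \cite{she} found a larger family of square MRD codes, the {\em generalized twisted Gabidulin codes}. They consist of the maps
\begin{equation}\label{eq_code}
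x\mapsto a_0x+a_1\sigma(x)+\dots+a_{t-1}\sigma^{t-1}(x)+\mu\rho(a_0)\sigma^t(x),\qquad a_i\in\F_{q^n}.
\end{equation}
Here $\sigma$ generates $\Gal(\F_{q^n}/\F_q)$, $\rho$ is any element of this group, and the norm of the twist $\mu$ is not $(-1)^{nt}$. Lunardon, Trombetti and Zhou \cite{ltz} studied the equivalence of these square codes.

A square code is {\em punctured} by multiplying it on the left by an $m\times n$ matrix of rank $m$. For the code (\ref{eq_code}) this means restricting the maps to an $m$-dimensional $\F_q$-subspace $U$ of $\F_{q^n}$, and the result is again an MRD code if $t<m$. For $\mu=0$ one obtains exactly the generalized Gabidulin codes in $M_{m,n}(\F_q)$. In \cite[Remark 9]{she} Sheekey raised the following problem:
\begin{quote}
{\em Decide whether the punctured codes with $\mu\ne0$ are equivalent to punctured generalized Gabidulin codes.}
\end{quote}

Csajb\'ok and Siciliano \cite{cs} showed that many of them are not. They take $m\mid n$ and $U=\F_{q^m}$, and they assume $t\le m-2$, $s\not\equiv0,\pm1,\pm2\pmod m$ and $\gcd(n,sk-t)<m$, where $k$ and $s$ encode $\sigma$ and $\rho$ as in Remark \ref{rem_cs} below. Their proof compares the automorphism group of the punctured code with that of a generalized Gabidulin code, found by Liebhold and Nebe \cite{ln}. For general $U$, Trombetti and Zhou \cite{tz} computed nuclei and obtained necessary conditions on automorphisms, under restrictions on the parameters. Schmidt and Zhou \cite{sz} classified the codes with $\mu=0$ for a fixed $\sigma$. For $\F_{q^n}$-linear codes, Neri, Puchinger and Horlemann-Trautmann \cite{nph1,nph} separated Gabidulin codes from twisted ones by dimension invariants; for arbitrary $U$ this was done when $n$ is less than about $2m$.

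Here we settle the problem for all $q,m,n,t,\sigma,\rho,\mu$ and $U$. The necessary and sufficient condition is Theorem \ref{th_main}, with Remark \ref{rem_two} for $m=2$. To describe it, scale $U$ so that $1\in U$ and let $L=\F_{q^d}$ be the field generated by $U$. Suppose that $\mu\ne0$ and $2\le t\le m-2$. Then the punctured code is not equivalent to any generalized Gabidulin code if $\rho$ acts non-trivially on $L$, or if $m^2>4d$, or if $U=L$. The last case removes both arithmetic hypotheses of \cite{cs}. One might expect the same conclusion for every $U$, but this is false. For $3\le t\le m-3$ and $m\ge7$, the exceptions are described by an irreducibility condition on $\mu$ and $\rho$, together with an identity
\[
\alpha x+\beta\sigma(x)+\gamma\tau(x)+\delta\sigma\tau(x)=0\qquad(x\in U),
\]
where $\tau$ is a second generator of the Galois group and the coefficients are tied to the twist by one equation. We construct exceptions with $n=m^2-2m$, so the bound $m^2\le4d$ is best possible up to a constant factor.

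In Section \ref{sec_2} we describe the punctured codes as subspaces of $\F_{q^n}^m$. In Section \ref{sec_3} we determine, for $m\ge5$, $2\le t\le m-2$ and arbitrary $U$, their automorphism groups and all equivalences between codes with the same $\sigma$. We do not determine the group when $t\in\{1,m-1\}$ or $(m,t)=(4,2)$, and the solution of Sheekey's problem does not need it. In Section \ref{sec_4} we find the punctured codes which are equivalent to an $\F_{q^n}$-linear code. In Section \ref{sec_5} we prove the main theorem and the bound, and we construct the exceptions. As in \cite{she,ltz,tz}, our basic tool is the comparison of coefficients of linearized polynomials.

\section{A vector model for punctured codes}\label{sec_2}

Put $F=\F_q$, $K=\F_{q^n}$ and $G=\Gal(K/F)=\langle\sigma\rangle$, and let $\N$ and $\Tr$ be the norm and trace from $K$ to $F$. We always assume $1\le t<m\le n$. Spans and dimensions are over $K$ unless stated otherwise. Maps on $K$ act on $K^m$ coordinatewise, and an element of $K$ is identified with multiplication by it.

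An $F$-basis of $K$ identifies $K^m$ with $M_{m,n}(F)$. The rank of a vector is then the $F$-dimension of the span of its coordinates. The equivalences are the maps
\[
(\psi,M)\colon x\mapsto\psi(x)M,
\]
where $\psi$ is an $F$-semilinear bijection of $K$ and $M\in\GL(m,q)$. We can write $\psi=\chi\theta$ with $\chi\in\GL_F(K)$ and $\theta\in\Aut(K)$.

Let $v\in K^m$ have rank $m$, and let $U$ be the $F$-span of its coordinates. Put
\[
v_i=\sigma^i(v),\qquad V_{[i,j]}=\langle v_i,v_{i+1},\dots,v_j\rangle .
\]
Any $m$ consecutive vectors $v_i$ form a basis of $K^m$ \cite{kg,gq}. The {\em generalized Gabidulin codes} are the spaces $\langle w,\tau(w),\dots,\tau^{t-1}(w)\rangle$, where $w$ has rank $m$ and $\tau$ generates $G$. The maps $(\theta,M)$ with $\theta\in\Aut(K)$ preserve this class, and also the class of $K$-linear codes. Hence a code equivalent to a member of either class has the form $\chi(C)$, with $C$ in that class and $\chi\in\GL_F(K)$.

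For $T\in\GL_F(K)$ define
\[
\cH_t(v,T)=\Big\{\sum_{i=0}^ta_iv_i:\ a_i\in K,\ a_t=T(a_0)\Big\}.
\]
The restriction of (\ref{eq_code}) to $U$ is $\cH_t(v,\mu\rho)$. It is an MRD code if $\N(\mu)\ne(-1)^{nt}$ \cite{she,ltz,cs}.

The {\em field of $v$} is the field $L$ generated over $F$ by the quotients of the coordinates of $v$. We put $d=[L:F]$, so that $m\le d\le n$. For $g\in G$ we have $g(v)\in Kv$ if and only if $g|_L=\id$. We call $v$ {\em reduced} if $v\in L^m$. For $c\in K^*$,
\[
\cH_t(cv,\mu\rho)=\cH_t(v,\mu'\rho),\qquad\mu'=\mu\sigma^t(c)/\rho(c),
\]
and $\N(\mu')=\N(\mu)$. So every punctured code is defined by a reduced vector.

\begin{remark}\label{rem_cs}
The code $\cH^{(k)}_{m,n,t,\mu,s}$ of \cite{cs} consists of the bilinear forms $\sum_{j=0}^t\Tr(a_jxy^{q^{kj}})$ on $\F_{q^m}\times K$ with $a_t=\mu a_0^{q^{sk}}$. Let $\sigma$ be the inverse of $y\mapsto y^{q^k}$. Such a form equals $\Tr\big(y\sum_j\sigma^j(a_j)\sigma^j(x)\big)$. So this code is $\cH_t(v,\sigma^t(\mu)\sigma^{t-s})$ with $U=L=\F_{q^m}$.

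For $m=n$ the same computation shows that transposition preserves the family (\ref{eq_code}) and its subfamily $\mu=0$. Thus it does not matter whether rows or columns are punctured. For the same reason, allowing transposition as an equivalence when $m=n$ would not affect Section \ref{sec_5}.
\end{remark}

Each $\psi\in\End_F(K)$ is uniquely a sum $\sum_{g\in G}\psi_gg$ with $\psi_g\in K$. We put $\supp\psi=\{g:\psi_g\ne0\}$.

\begin{lemma}\label{lem_artin}
Let $F\subseteq E\subseteq K$ be a field and $D$ a subspace of an $E$-vector space. If $\sum_{g\in\Gal(E/F)}g(a)z_g\in D$ for all $a\in E$, then every $z_g$ lies in $D$. In particular, if $C,D$ are $K$-subspaces of $K^m$, $\psi\in\End_F(K)$ and $\psi(C)\subseteq D$, then $g(C)\subseteq D$ for all $g\in\supp\psi$.
\end{lemma}
\begin{proof}
Apply the $E$-linear functionals vanishing on $D$, and use the linear independence of field automorphisms. For the second statement note that $\psi(ax)=\sum_gg(a)\psi_gg(x)$.
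\end{proof}

The argument for the next lemma appears in \cite{tz,sz}.

\begin{lemma}\label{lem_shift}
Let $1\le j\le k\le m-1$. If $w,\sigma(w),\dots,\sigma^{j-1}(w)\in V_{[0,k-1]}$, then $w\in V_{[0,k-j]}$. In particular, if $g\in G$ fixes the space $V_{[0,k-1]}$, then $g|_L=\id$.
\end{lemma}
\begin{proof}
Let $w\ne0$, and let $l\le k-1$ be the largest index such that $v_l$ occurs in $w$. Then $\sigma^{k-l}(w)$ lies in $V_{[0,k]}$ but not in $V_{[0,k-1]}$. Hence $k-l\ge j$. For the last statement take $j=k$ and $w=g(v)$.
\end{proof}

The dual of a code $\cX$ is $\cX^\perp=\{y:\Tr(x\cdot y)=0\text{ for all }x\in\cX\}$. The dual of an MRD code is an MRD code \cite{del}, and for a $K$-linear code it is the usual dual. For $\chi\in\GL_F(K)$ we have $\chi(\cX)^\perp=\hat\chi^{-1}(\cX^\perp)$, where $\hat\chi$ is the adjoint of $\chi$ under the trace form. For square codes the following lemma goes back to \cite{she,ltz}.

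\begin{lemma}\label{lem_dual}
Let $v$ be reduced and $\mu\ne0$. Then $\cH_t(v,\mu\rho)^\perp=\cH_{m-t}(y,\mu^*\rho^{-1})$ for some $\mu^*\ne0$ and some reduced $y$ with the same field as $v$.
\end{lemma}
\begin{proof}
Choose a non-zero $z\in L^m$ orthogonal to $v_1,\dots,v_{m-1}$, and put $z_i=\sigma^i(z)$. Then $z\cdot v_0\ne0$, $z\cdot v_m\ne0$, and $z_i\cdot v_j=0$ for $0<j-i<m$. The matrix $(z_i\cdot v_j)_{0\le i,j<m}$ is triangular and non-singular, so $z$ has rank $m$. An element of $G$ fixes $Kz$ exactly when it fixes $V_{[1,m-1]}$. By Lemma \ref{lem_shift} the field of $z$ is therefore $L$.

Put $y=z_{t-m}$. With $\kappa=z\cdot v_0\ne0$ and $\kappa'=y\cdot v_t\ne0$ we have
\[
\Big(\sum_{i=0}^{m-t}b_i\sigma^i(y)\Big)\cdot\Big(\sum_{j=0}^ta_jv_j\Big)=\kappa a_0b_{m-t}+\kappa'a_tb_0 .
\]
If $a_t=\mu\rho(a_0)$ and $b_{m-t}=-\kappa^{-1}\rho^{-1}(\kappa'\mu b_0)$, this element has trace zero. This gives one inclusion, and the $F$-dimensions agree.
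\end{proof}

\begin{theorem}[{Horlemann-Trautmann and Marshall \cite[Theorem 4.8]{hm}}]\label{th_hm}
A $K$-linear MRD code $C\subseteq K^m$ of dimension $t<m$ is a generalized Gabidulin code if and only if $\dim(C+\tau(C))=t+1$ for some generator $\tau$ of $G$.
\end{theorem}

A $G$-invariant $K$-subspace has a basis of vectors of rank one. So for $C$ and $\tau$ as above we always have $t+1\le\dim(C+\tau(C))\le\min(2t,m)$. In particular, $C$ is a generalized Gabidulin code whenever $t\in\{1,m-1\}$.

\section{The automorphism group of punctured generalized twisted Gabidulin codes}\label{sec_3}

\begin{theorem}\label{th_equiv}
Let $m\ge5$ and $2\le t\le m-2$. Let $v,w$ be reduced vectors with fields $L,L'$, and let $T,T'\in\GL_F(K)$. Then $(\psi,M)$ maps $\cH_t(w,T')$ onto $\cH_t(v,T)$ if and only if $L'=L$ and there are $\theta\in\Aut(L)$ and $c\in L^*$ such that $\psi$ is $\theta$-semilinear over $L$ and
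\[
\theta(w)M=cv,\qquad Tc\psi=\sigma^t(c)\psi T'.
\]
\end{theorem}
\begin{proof}
Put $w_i=\sigma^i(w)$. Suppose that $(\psi,M)$ maps the first code onto the second, and assume first that $\psi$ is $F$-linear and $M$ is the identity.

The map $\psi$ sends $\langle w_1,\dots,w_{t-1}\rangle$ into $V_{[0,t]}$. By Lemmas \ref{lem_artin} and \ref{lem_shift}, $g(w_1)\in V_{[0,2]}$ for each $g\in\supp\psi$. Write $g(w)=\alpha_gv_{-1}+\beta_gv_0+\gamma_gv_1$. Then
\[
\psi(aw_j)=\sum_{g\in\supp\psi}\psi_gg(a)\big(\sigma^j(\alpha_g)v_{j-1}+\sigma^j(\beta_g)v_j+\sigma^j(\gamma_g)v_{j+1}\big).
\]
Let $t\ge3$. In the codeword $\psi(aw_1)$ the coefficient of $v_t$ is zero, hence so is that of $v_0$. In the codeword $\psi(aw_{t-1})$ the coefficient of $v_0$ is zero, hence so is that of $v_t$.

Let $t=2$. Then $\psi(aw_0)+\psi(T'(a)w_2)\in V_{[0,2]}$, and $v_{-1},\dots,v_3$ are independent because $m\ge5$. So the coefficient of $v_{-1}$ in the first summand and that of $v_3$ in the second summand are zero.

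These statements hold for all $a\in K$, so in both cases Lemma \ref{lem_artin} gives $\alpha_g=\gamma_g=0$. Thus $g(w)\in K^*v$ for every $g\in\supp\psi$. It follows that $L'=L$ and that all these $g$ have the same restriction $\theta$ to $L$. Hence $\psi$ is $\theta$-semilinear over $L$, and $\theta(w)=cv$ with $c\in L^*$.

In general, write $\psi=\chi\theta_1$ with $\chi\in\GL_F(K)$ and $\theta_1\in\Aut(K)$. Then $\chi$ maps $\cH_t(\theta_1(w)M,\theta_1T'\theta_1^{-1})$ onto $\cH_t(v,T)$, and $\theta_1(w)M$ is reduced with field $L'$. By the above, $L'=L$, the map $\psi$ is $\theta$-semilinear over $L$ for some $\theta$, and $\theta(w)M=cv$ with $c\in L^*$.

Whenever these three conditions hold, we have
\[
\psi\Big(\sum_ja_jw_j\Big)M=\sum_j\psi(a_j)\sigma^j(c)v_j .
\]
So the image of $\cH_t(w,T')$ is $\cH_t(v,T)$ exactly when $T(c\psi(a))=\sigma^t(c)\psi(T'(a))$ for all $a\in K$.
\end{proof}

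Taking $w=v$ and $T=T'=\mu\rho$ and comparing coefficients, we get the automorphism group. The case $U=L$, $s\not\equiv0,\pm1,\pm2\pmod m$ is treated in \cite[Section 5]{cs}.

\begin{corollary}
Let $m\ge5$, $2\le t\le m-2$ and $\mu\ne0$, and let $v$ be reduced. The automorphisms of $\cH_t(v,\mu\rho)$ are the maps $(\psi,M)$ obtained as follows. Choose $\theta\in\Aut(L)$ and $c\in L^*$ with $\theta(U)=cU$, and define $M$ by $\theta(v)M=cv$. Let $\psi=\sum_g\psi_gg$ be any invertible map, where $g$ runs over the automorphisms of $K$ extending $\theta$, whose coefficients satisfy
\[
\mu\rho(c\psi_g)=\sigma^t(c)g(\mu)\psi_g .
\]
\end{corollary}

We now attach a polynomial to $T=\mu\rho$, $\mu\ne0$. Let $e$ be the order of $\rho$, put $\nu=\mu\rho(\mu)\cdots\rho^{e-1}(\mu)$, and let $f$ be the minimal polynomial of $\nu$ over $L$. Define
\[
p_{\mu,\rho}(X)=f(X^e).
\]
Since $\rho(\nu)=\nu$, the coefficients of $f$ lie in the subfield $L_0$ of $L$ fixed by $\rho$.

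\begin{lemma}\label{lem_min}
The polynomial $p_{\mu,\rho}$ is the minimal polynomial of $T$ over $L_0$. Two maps $\mu\rho$ and $\mu'\rho'$ with $\mu\mu'\ne0$ are conjugate under $\GL_L(K)$ if and only if $\rho|_L=\rho'|_L$ and $p_{\mu,\rho}=p_{\mu',\rho'}$.
\end{lemma}
\begin{proof}
We have $T^e=\nu$, and $1,T,\dots,T^{e-1}$ are linearly independent over $K$. So $P=\sum_{i<e}P_i(X^e)X^i\in L_0[X]$ annihilates $T$ exactly when all $P_i(\nu)$ vanish. This proves the first statement and the necessity of the conditions.

For sufficiency, let $R$ be the quotient of the skew polynomial ring $L[X;\rho|_L]$ by the central element $p_{\mu,\rho}$. Each of the two maps makes $K$ an $R$-module. The assignment $X\mapsto T$ identifies $R$ with the subring $\bigoplus_{i<e}L(\nu)T^i$ of $\End_F(K)$. The ring $\End_F(K)$ is a free left $R$-module. Indeed, a basis is formed by the maps $bg$, where $b$ runs over a basis of $K$ over $L(\nu)$ and $g$ over a transversal of $\langle\rho\rangle$ in $G$. On the other hand $\End_F(K)\cong K^n$ as a left module over itself. So $K^n$ is free over $R$, for each of the two module structures. By the Krull--Schmidt theorem these structures on $K$ are isomorphic.
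\end{proof}

\begin{corollary}
Let $m,t,v,w$ be as in Theorem \ref{th_equiv}, let $U'$ be the $F$-span of the coordinates of $w$, and let $\mu\mu'\ne0$. Then $\cH_t(w,\mu'\rho')$ and $\cH_t(v,\mu\rho)$ are equivalent if and only if $L'=L$, $\rho'|_L=\rho|_L$, and there are $\theta\in\Aut(K)$ and $c\in L^*$ with
\[
\theta(U')=cU,\qquad p_{\theta(\mu'),\rho'}=p_{\mu\rho(c)/\sigma^t(c),\rho}.
\]
\end{corollary}
\begin{proof}
In Theorem \ref{th_equiv} write $\psi=\psi_0\theta$ with $\psi_0\in\GL_L(K)$ and $\theta\in\Aut(K)$. The last condition there says that $\psi_0$ conjugates $\theta(\mu')\rho'$ to $\mu\rho(c)\sigma^t(c)^{-1}\rho$. Now apply Lemma \ref{lem_min}.
\end{proof}

\section{Punctured codes equivalent to an $\F_{q^n}$-linear code}\label{sec_4}

In this section $v$ is reduced, $\mu\ne0$, $T=\mu\rho$, and $\cH=\cH_t(v,T)$ is an MRD code.

\begin{proposition}\label{prop_move}
Let $m\ge3$ and $\rho|_L\ne\id$. Then $\cH$ is equivalent to a $K$-linear code if and only if either $t=1$ and $\rho|_L=\sigma|_L$, or $t=m-1$ and $\rho|_L=\sigma^{-1}|_L$.
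\end{proposition}
\begin{proof}
By Lemma \ref{lem_dual} the case $t=m-1$ follows from the case $t=1$. So let $t\le m-2$. Put $B=V_{[0,t]}$, and for $z\in B$ let $z^{(0)}$ and $z^{(t)}$ be the coefficients of $v_0$ and $v_t$ in $z$.

Suppose that $\cH=\chi(C)$, with $C$ a $K$-subspace and $\chi\in\GL_F(K)$. Put $S=\supp\chi$. By Lemma \ref{lem_artin}, $g(C)$ is a hyperplane of $B$ for every $g\in S$. For $x\in C$ and $g\in G$ put $z_g=\chi_gg(x)\in B$. Since $\chi(ax)=\sum_gg(a)z_g$ lies in $\cH$ for all $a\in K$, we get
\begin{equation}\label{eq_link}
z_{\rho g}^{(t)}=\mu\rho\big(z_g^{(0)}\big)\qquad\text{for all }g\in G.
\end{equation}
By Lemma \ref{lem_shift} the space $Y=B\cap\rho^{-1}(B)$ has dimension at most $t$. Together with (\ref{eq_link}) this gives two descriptions of $g(C)$ for each $g\in S$:
\[
g(C)=\begin{cases}Y&\text{if }\rho g\in S,\\ V_{[1,t]}&\text{if }\rho g\notin S,\end{cases}
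\qquad
g(C)=\begin{cases}\rho(Y)&\text{if }\rho^{-1}g\in S,\\ V_{[0,t-1]}&\text{if }\rho^{-1}g\notin S.\end{cases}
\]
As $V_{[1,t]}\ne V_{[0,t-1]}$, at least one of $\rho g$ and $\rho^{-1}g$ lies in $S$. So $g(C)\in\{Y,\rho(Y)\}$ for all $g\in S$.

If $Y=\rho(Y)$, then $\cH=\chi(C)\subseteq Y$, and hence $\cH=Y$. This is impossible, because $\rho\ne\id$ implies that $\cH$ is not $K$-linear. So $Y\ne\rho(Y)$, and for each $g\in S$ exactly one of $\rho g$ and $\rho^{-1}g$ lies in $S$.

Choose $g$ with $g,\rho g\in S$. Then $\rho^{-1}g,\rho^2g\notin S$, so $g(C)=V_{[0,t-1]}$ and $\rho g(C)=V_{[1,t]}$. Thus $\sigma^{-1}\rho$ fixes $V_{[0,t-1]}$, and $\rho|_L=\sigma|_L$ by Lemma \ref{lem_shift}. Now take $x=g^{-1}(v)\in C$. Then $z_g=\chi_gv_0$ and $z_{\rho g}=\chi_{\rho g}v_1$, and (\ref{eq_link}) forces $t=1$.

Conversely, let $t=1$ and $\rho|_L=\sigma|_L$. Then $(1+T)(av)=av_0+T(a)v_1$, so $\cH=(1+T)(Kv)$. If $1+T$ were singular, then for a suitable $a\ne0$ this codeword would have a zero coordinate. This contradicts the fact that $\cH$ has minimum distance $m$.
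\end{proof}

If $\rho|_L=\id$, then $T$ is $L$-linear with minimal polynomial $p_{\mu,\rho}$. For $\lambda\in K^*$ put
\[
C_\lambda=\cH_t(v,\lambda)=\langle v_0+\lambda v_t,v_1,\dots,v_{t-1}\rangle .
\]
Note that $h(C_\lambda)=C_{h(\lambda)}$ for $h\in\Gal(K/L)$.

\begin{proposition}\label{prop_fix}
Let $\rho|_L=\id$. Then $\cH$ is equivalent to a $K$-linear code if and only if
\begin{itemize}
\item[{\rm(a)}] $p_{\mu,\rho}$ is a product of distinct linear factors over $K$, and the codes $C_\lambda$ with $p_{\mu,\rho}(\lambda)=0$ all lie in one $G$-orbit.
\end{itemize}
In this case $\cH$ is equivalent to each of these codes $C_\lambda$.
\end{proposition}
\begin{proof}
Suppose that $\cH=\chi(C)$ as before. Write $\chi=\sum_{i=0}^{d-1}\chi_i\sigma^i$ with $\chi_i\in\End_L(K)$, and let $I=\{i:\chi_i\ne0\}$. The code $\cH$ is an $L$-subspace, so Lemma \ref{lem_artin} with $E=L$ gives $\chi_i(\sigma^i(C))\subseteq\cH$.

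Let $i\in I$ and $x=\sum_{j=0}^{m-1}c_jv_j\in\sigma^i(C)$. Since $v_j\in L^m$, we have $\chi_i(ax)=\sum_j\chi_i(ac_j)v_j$. Hence $c_j=0$ for $j>t$, and $\chi_i(ac_t)=T\chi_i(ac_0)$ for all $a\in K$. In particular $c_0=0$ if and only if $c_t=0$. As $\dim C=t$, there is $\lambda_i\in K^*$ with
\[
\sigma^i(C)=C_{\lambda_i},\qquad T\chi_i=\chi_i\lambda_i .
\]
So $P(T)\chi_i=\chi_iP(\lambda_i)$ for $P\in L[X]$. The images of the $\chi_i$ span $K$, and therefore $P(T)=0$ if and only if $P(\lambda_i)=0$ for all $i\in I$. Thus $p_{\mu,\rho}$ is the product of the distinct minimal polynomials of the $\lambda_i$ over $L$. Its roots are the elements $h(\lambda_i)$ with $h\in\Gal(K/L)$, and $C_{h(\lambda_i)}=h\sigma^i(C)$. This proves (a).

Conversely, assume (a), and let $C=C_\lambda$ for a root $\lambda$. Let $K_1$ be the fixed field of the stabilizer of $C$ in $G$, and put $C^0=C\cap K_1^m$. The reduced echelon basis of $C$ lies in $K_1^m$. Hence, if $b$ runs over a $K_1$-basis of a field $E$ with $K_1\subseteq E\subseteq K$, then
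\begin{equation}\label{eq_descent}
g(C)\cap E^m=\bigoplus_b b\,g(C^0)\qquad\text{for all }g\in G.
\end{equation}
Since $p_{\mu,\rho}$ is square-free, $K$ is a direct sum of simple $L[T]$-modules. So there are roots $\lambda_j$, not necessarily distinct, and injective $L$-linear maps $\iota_j\colon L(\lambda_j)\to K$ with $T\iota_j=\iota_j\lambda_j$, such that
\[
K=\bigoplus_j\iota_j(L(\lambda_j)),\qquad\cH=\bigoplus_j\iota_j\big(C_{\lambda_j}\cap L(\lambda_j)^m\big).
\]
Write $C_{\lambda_j}=g_j(C)$. The group $\Gal(K/L(\lambda_j))$ fixes $C_{\lambda_j}$, and hence $C$, because $G$ is abelian. So $K_1\subseteq L(\lambda_j)$.

Consider the maps $a\mapsto\iota_j(b\,g_j(a))$ from $K_1$ to $K$, for all $j$ and all $b$ in a $K_1$-basis of $L(\lambda_j)$. Call them $\phi_1,\dots,\phi_r$. They are $F$-linear and injective, $K=\bigoplus_l\phi_l(K_1)$, and $\cH=\bigoplus_l\phi_l(C^0)$ by (\ref{eq_descent}). In particular $r=[K:K_1]$. Choose a $K_1$-basis $b_1,\dots,b_r$ of $K$ and define $\chi(\sum_lb_la_l)=\sum_l\phi_l(a_l)$ for $a_l\in K_1$. Then $\chi\in\GL_F(K)$ and $\chi(C)=\cH$.
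\end{proof}

\begin{corollary}\label{cor_irr}
Let $\rho|_L=\id$. Suppose that $m\ge5$ and $2\le t\le m-2$, or that $m\ge3$ and $U=L$. Then {\rm(a)} holds if and only if $p_{\mu,\rho}$ is irreducible over $L$.
\end{corollary}
\begin{proof}
If $p_{\mu,\rho}$ is irreducible, then $K$ is a vector space over the field $L[T]$, so $\deg p_{\mu,\rho}$ divides $[K:L]$. The roots are then distinct, lie in $K$, and are conjugate under $\Gal(K/L)$. This gives (a).

For the converse it suffices to show that $g(C_\lambda)=C_{\lambda'}$ implies $g|_L=\id$, since then $\lambda'=g(\lambda)$ is conjugate to $\lambda$ over $L$. In the first case this follows from Theorem \ref{th_equiv}. In the second case $g$ permutes the basis $(v_i)_{i\in\mathbb Z/m\mathbb Z}$ by a cyclic shift. If $t\ge2$, the shift preserves the set $\{1,\dots,t-1\}$ of those $i$ with $v_i\in C_\lambda$. If $t=1$, it preserves the set $\{0,1\}$ of indices occurring in $v_0+\lambda v_1$. These sets are non-empty proper intervals of $\mathbb Z/m\mathbb Z$, so the shift is trivial.
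\end{proof}

\section{Punctured codes equivalent to a generalized Gabidulin code}\label{sec_5}

It remains to decide when $C_\lambda$ satisfies the condition of Theorem \ref{th_hm}. In the first lemma $v$ need not be reduced. Its proof uses a dimension sequence of the kind studied in \cite{nph1,nph}.

\begin{lemma}\label{lem_four}
Let $2\le t\le m-2$ and $\lambda\in K^*$, and let $\tau$ generate $G$. If there are $\alpha,\beta,\gamma,\delta\in K^*$ with
\begin{equation}\label{eq_four}
\alpha v+\beta\sigma(v)+\gamma\tau(v)+\delta\sigma\tau(v)=0,\qquad
\frac{\tau(\lambda)}{\lambda}=\frac{\alpha}{\gamma}\,\sigma^{t-1}\Big(\frac{\delta}{\beta}\Big),
\end{equation}
then $\dim(C_\lambda+\tau(C_\lambda))\le t+1$. The converse holds for $3\le t\le m-3$, except possibly when $(m,t)=(6,3)$ and $d\ge9$.
\end{lemma}
\begin{proof}
Put $C=C_\lambda$, $D_{[i,j]}=V_{[i,j]}+\tau(V_{[i,j]})$ and $D=D_{[1,t-1]}$. The dimension of $D_{[i,j]}$ depends only on $j-i+1$; call it $h(j-i+1)$. We have $h(0)=0$, and $h(1)=2$ because $\tau|_L\ne\id$. The differences $h(k+1)-h(k)$ do not increase, since $D_{[0,k]}/D_{[0,k-1]}$ is a quotient of $D_{[1,k]}/D_{[1,k-1]}$. They are positive as long as $h(k)<m$, since the only $\sigma$-invariant subspace containing a vector of rank $m$ is $K^m$.

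Suppose that the first equation of (\ref{eq_four}) holds with coefficients not all zero. Then $h(2)=3$, so $h(k)=\min(k+1,m)$ for $k\ge1$. Thus $\dim D=t$ and $\dim D_{[0,t]}=t+2$. Moreover, none of the pairs $(\alpha,\gamma)$, $(\beta,\delta)$, $(\alpha,\beta)$, $(\gamma,\delta)$ is zero, since $v$ is not proportional to $\sigma(v)$ or to $\tau(v)$. Put $\beta'=\sigma^{t-1}(\beta)$ and $\delta'=\sigma^{t-1}(\delta)$. Modulo $D$, the equation and its image under $\sigma^{t-1}$ read
\[
\alpha v_0+\gamma\tau(v_0)\equiv0,\qquad\beta'v_t+\delta'\tau(v_t)\equiv0 .
\]
So $D_{[0,t]}/D$ has a basis $b,b'$ with
\[
v_0\equiv\gamma b,\quad\tau(v_0)\equiv-\alpha b,\quad v_t\equiv\delta'b',\quad\tau(v_t)\equiv-\beta'b'.
\]
The space $(C+\tau(C))/D$ is spanned by $\gamma b+\lambda\delta'b'$ and $\alpha b+\tau(\lambda)\beta'b'$. Hence $\dim(C+\tau(C))\le t+1$ if and only if $\gamma\beta'\tau(\lambda)=\alpha\delta'\lambda$. The two sides cannot both vanish, as none of the four pairs is zero. This proves the first statement, and it proves the converse whenever $h(2)=3$.

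Now let $3\le t\le m-3$, $h(2)=4$ and $\dim(C+\tau(C))\le t+1$. Then $h(t-1)\ge t+1$, so $D=C+\tau(C)$ and $h(t-1)=t+1$. As $D$ contains $v_0+\lambda v_t$ and its image under $\tau$, we get $D_{[0,t-1]}=D_{[1,t]}$. This space is $\sigma$-invariant, so $h(t)=m\ge h(t-1)+2$. Therefore $h(k)=2k$ for all $k\le t$, which gives $t=3$ and $m=6$.

If moreover $d\le8$, then $\tau|_L=\sigma^r|_L$ with $1\le|r|\le3$. So $D=\langle v_1,v_2,v_{1+r},v_{2+r}\rangle$ is contained in $V_{[1,5]}$ or in $V_{[-2,2]}$. Neither space contains $v_0+\lambda v_3$, a contradiction.
\end{proof}

We can now answer Sheekey's question.

\begin{theorem}\label{th_main}
Let $3\le m\le n$ and $1\le t\le m-1$. Let $v$ be reduced with field $L$, let $\rho\in G$, and let $\mu\in K^*$ satisfy $\N(\mu)\ne(-1)^{nt}$. The punctured code $\cH_t(v,\mu\rho)$ is equivalent to a generalized Gabidulin code if and only if one of the following holds:
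\begin{itemize}
\item[{\rm i)}] $t=1$ and $\rho|_L=\sigma|_L$, or $t=m-1$ and $\rho|_L=\sigma^{-1}|_L$;
\item[{\rm ii)}] $\rho|_L=\id$, and
\begin{itemize}
\item[{\rm(a)}] $p_{\mu,\rho}$ is a product of distinct linear factors over $K$, and the codes $C_\lambda$ with $p_{\mu,\rho}(\lambda)=0$ all lie in one $G$-orbit;
\item[{\rm(b)}] $\dim(C_\lambda+\tau(C_\lambda))=t+1$ for a root $\lambda$ of $p_{\mu,\rho}$ and a generator $\tau$ of $G$.
\end{itemize}
\end{itemize}
If $t\in\{1,m-1\}$, then {\rm(b)} follows from {\rm(a)}. If $2\le t\le m-2$ and $m\ge5$, then {\rm(a)} means that $p_{\mu,\rho}$ is irreducible over $L$. If $3\le t\le m-3$, $m\ge7$ and {\rm(a)} holds, then the equality in {\rm(b)} means that {\rm(\ref{eq_four})} has a solution $\alpha,\beta,\gamma,\delta\in K^*$.
\end{theorem}
\begin{proof}
Generalized Gabidulin codes are $K$-linear, and every $K$-linear MRD code with $t\in\{1,m-1\}$ is a generalized Gabidulin code. So Proposition \ref{prop_move} settles the case $\rho|_L\ne\id$.

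Let $\rho|_L=\id$. By Proposition \ref{prop_fix}, condition (a) is necessary, and when it holds our code is equivalent to $C_\lambda$. In particular $C_\lambda$ is then an MRD code. If $C_\lambda=\chi(C)$ with $C$ a generalized Gabidulin code and $\chi\in\GL_F(K)$, then $C_\lambda=g(C)$ for any $g\in\supp\chi$, by Lemma \ref{lem_artin}. So $C_\lambda$ is equivalent to a generalized Gabidulin code only if it is one. By Theorem \ref{th_hm} this happens exactly when (b) holds.

The last three statements follow from the comment after Theorem \ref{th_hm}, Corollary \ref{cor_irr} and Lemma \ref{lem_four}.
\end{proof}

\begin{remark}\label{rem_two}
The remaining case $m=2$, $t=1$ is elementary. Let $v=(u_1,u_2)$ and $T_i=u_i+\sigma(u_i)\mu\rho$. By the MRD property $T_1$ is invertible, and the code is $\{(a,Z(a)):a\in K\}$ with $Z=T_2T_1^{-1}\notin F$. The generalized Gabidulin codes are the spaces $K(1,\lambda)$ with $\lambda\notin F$. So the code is equivalent to one of them exactly when $Z$ is conjugate in $\GL_F(K)$ to an element of $K$, that is, when the minimal polynomial of $Z$ over $F$ is irreducible.
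\end{remark}

Next we show that for $2\le t\le m-2$, condition (b) forces $L$ to be large. The skew Laurent polynomial ring $K[X,X^{-1};\sigma]$, in which $Xa=\sigma(a)X$, acts on $K^m$ with $X$ acting as $\sigma$. If a non-zero $P$ has lowest exponent $i$ and highest exponent $j$, we call $j-i$ its {\em width} and $(i+j)/2$ its {\em centre}. Both are additive on products. A non-zero $P$ with $Pv=0$ has width at least $m$.

\begin{lemma}\label{lem_bound}
Let $v$ be reduced, $m\ge3$ and $k\ge1$, and let $\tau$ generate $G$. Suppose that $Q\tau(v)=Pv$, where $P$ and $Q$ are non-zero, have the same centre, and have width at most $k$. Then $m^2\le2kd$.
\end{lemma}
\begin{proof}
Let $A_1,A_2$ be non-zero, of widths $l_1,l_2$. Then $Y_1A_1=Y_2A_2$ for some non-zero $Y_1,Y_2$ of widths at most $l_2,l_1$ respectively. Indeed, we may assume that $A_1$ and $A_2$ have lowest exponent $0$. The $l_1+l_2+2$ elements $X^iA_1$ $(0\le i\le l_2)$ and $X^jA_2$ $(0\le j\le l_1)$ then lie in a left $K$-space of dimension $l_1+l_2+1$.

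We claim that for each $j\ge0$ there are non-zero $P_j,Q_j$, with the same centre and of width at most $kj$, such that $Q_j\tau^j(v)=P_jv$. Take $P_0=Q_0=1$. Given $P_j$ and $Q_j$, apply $\tau$ to get $Q_j^\tau\tau^{j+1}(v)=P_j^\tau\tau(v)$, where the superscript acts on coefficients. Choose $Y_1,Y_2$ of widths at most $k,kj$ with $Y_1P_j^\tau=Y_2Q$. Then $Q_{j+1}=Y_1Q_j^\tau$ and $P_{j+1}=Y_2P$ have the required properties.

The pairs $(i,j)$ with $\sigma^i|_L=\tau^j|_L$ form a lattice of index $d$ in $\mathbb Z^2$. The region $|x|+k|y|\le\sqrt{2kd}$ has area $4d$. By Minkowski's theorem it contains a non-zero lattice point $(i,j)$, and we may assume $j\ge0$. If $i=0$, then $d\mid j$ and $kd\le\sqrt{2kd}$, which is impossible as $d\ge3$.

So $i\ne0$. Then $Q_jX^i$ and $P_j$ have different centres, and $Q_jX^i-P_j$ is non-zero. It annihilates $v$ and has width at most $|i|+kj$. Hence $m\le|i|+kj\le\sqrt{2kd}$.
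\end{proof}

\begin{theorem}\label{th_bound}
Under the hypotheses of Theorem \ref{th_main}, suppose that $2\le t\le m-2$ and that $\cH_t(v,\mu\rho)$ is equivalent to a generalized Gabidulin code. Then $m^2\le4d\le4n$. If $3\le t\le m-3$ and $m\ge7$, then $m^2\le2d$.
\end{theorem}
\begin{proof}
By Theorem \ref{th_main} there are $C=C_\lambda$ and a generator $\tau$ with $\dim(C+\tau(C))=t+1$.

Let $3\le t\le m-3$. By Lemma \ref{lem_four}, either (\ref{eq_four}) holds, or $m=6$ and $d\ge9$. In the first case Lemma \ref{lem_bound}, with $Q=\gamma+\delta X$ and $P=-\alpha-\beta X$, gives $m^2\le2d$. In the second case $m^2\le4d$.

Let $t=2$. A non-zero vector of $C\cap\tau(C)$ gives a relation $Q_0^\tau\tau(v)=Pv$, where $Q_0$ and $P$ are non-zero left $K$-combinations of $X$ and $1+\lambda X^2$. Every such combination has centre $1$ and width at most $2$. So $m^2\le4d$ by Lemma \ref{lem_bound}.

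Let $t=m-2$. By Lemma \ref{lem_dual}, $C^\perp=\cH_2(y,\lambda^*)$, where $\lambda^*\ne0$ and $y$ is reduced with field $L$. Also $\dim(C^\perp+\tau(C^\perp))=m-\dim(C\cap\tau(C))=3$. So the argument for $t=2$ applies to $C^\perp$.
\end{proof}

The exceptional codes do exist.

\begin{example}\label{ex_1}
Let $q\ge4$, let $k\equiv1\pmod{q-1}$ be a positive integer, and put $r=q^k$ and $n=r^2-1$. Let $\sigma(x)=x^q$ and $\tau=\sigma^r$. Then $\tau$ generates $G$. Let $\xi$ be a primitive element of $F$. The polynomial
\[
\xi+X+X^r+X^{r+1}=(X+1)^{r+1}-(1-\xi)
\]
has $r+1$ distinct non-zero roots in $\F_{r^2}$, so it divides $X^n-1$. By the normal basis theorem, $K\cong F[X]/(X^n-1)$ as an $F[\sigma]$-module. Therefore
\[
U_0=\{x\in K:\ \xi x+\sigma(x)+\tau(x)+\sigma\tau(x)=0\}
\]
has dimension $r+1$ over $F$.

As $\N(\xi)=\xi^n=1$, there is $\mu\in K^*$ with $\mu^{q-1}=\xi$. Then $\tau(\mu)/\mu=\xi^r=\xi$ and
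\[
\N(\mu)=\prod_{i=0}^{n-1}\xi^i\mu=\xi^{n(n-1)/2+n/(q-1)}.
\]
We have $n/(q-1)\equiv2k\equiv2\pmod{q-1}$. Also $q-1$ divides $n(n-1)/2$, because $n$ is odd for even $q$, and $n/(q-1)$ is even for odd $q$. Hence $\N(\mu)=\xi^2\ne1=(-1)^{nt}$ for every $t$.

Let $4\le m\le r+1$ and $2\le t\le m-2$, and let the coordinates of $v$ be any $m$ linearly independent elements of $U_0$. Then (\ref{eq_four}) holds with $\lambda=\mu$ and $(\alpha,\beta,\gamma,\delta)=(\xi,1,1,1)$. By Lemma \ref{lem_four} and Theorem \ref{th_hm}, the punctured twisted code $\cH_t(v,\mu)$ {\em is} a generalized Gabidulin code. The smallest instance has $q=4$ and $n=15$, with $m=4$ or $5$.
\end{example}

Thus for every $q\ge4$, $m\ge4$ and $2\le t\le m-2$ there are exceptions. For $m=r+1$ we have $n=m^2-2m$, so the two bounds of Theorem \ref{th_bound} cannot be improved by factors larger than $4$ and $2$ respectively. We do not know the best constants.

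Finally we return to the codes of \cite{cs}.

\begin{corollary}
Let $m\ge3$ divide $n$, let $1\le t\le m-1$, and let $\mu\in K^*$ satisfy $\N(\mu)\ne(-1)^{nt}$. With $\sigma$ as in Remark \ref{rem_cs}, the code $\cH^{(k)}_{m,n,t,\mu,s}$ is equivalent to a generalized Gabidulin code if and only if $t\in\{1,m-1\}$ and one of the following holds:
\begin{itemize}
\item[{\rm i)}] $s\equiv0\pmod m$;
\item[{\rm ii)}] $s\equiv t\pmod m$, and $p_{\sigma^t(\mu),\sigma^{t-s}}$ is irreducible over $\F_{q^m}$.
\end{itemize}
\end{corollary}
\begin{proof}
Here $U=L$, $d=m$ and $\rho=\sigma^{t-s}$. For $t\in\{1,m-1\}$ the statement follows from Theorem \ref{th_main} and Corollary \ref{cor_irr}.

Let $2\le t\le m-2$, and suppose that the code is equivalent to a generalized Gabidulin code. Theorem \ref{th_bound} gives $m=4$ and $t=2$. The generator $\tau$ in condition (b) then agrees on $L$ with $\sigma$ or $\sigma^{-1}$. Replacing $\tau$ by its inverse does not affect (b), so we may assume $\tau(v)=v_1$. But then $C_\lambda+\tau(C_\lambda)$ contains $v_1$, $v_2$, $v_0+\lambda v_2$ and $v_1+\tau(\lambda)v_3$. So it has dimension $4$, contrary to (b).
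\end{proof}

\end{document}
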